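\documentclass[english]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=8mm,label=\rm{(\roman*)}}
\setlist[itemize]{leftmargin=5mm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kb}{\overline{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
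\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\ga}{\,{}^\gamma\hskip-1pt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title{Real structures on generalized symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when a homogeneous space of a reductive group, whose isotropy Lie algebra is the fixed locus of an arbitrary automorphism, carries an equivariant real structure, and we describe the equivalence classes of these structures. The existence criterion holds over every field of characteristic zero.
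\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group with Lie algebra $\fg$. We call $G/H$ a \emph{generalized symmetric space} if the Lie algebra of $H$ is the fixed locus $\fg^\theta$ of an automorphism $\theta$ of $\fg$. Involutions give the symmetric spaces, and automorphisms of finite order give the algebraic counterparts of the manifolds studied in \cite{WG68,Kow80}. No condition is imposed on $\theta$ here. Thus conjugacy classes, twisted conjugacy classes, nilpotent orbits, and all their finite equivariant covers are included. The purpose of this article is to determine the equivariant real structures on these spaces.

For an involution of a simply-connected semisimple group, this was done by Moser-Jauslin and Terpereau \cite[Th.~0.1]{MJT21}. Borovoi and Gagliardi \cite{BG22}, after \cite{ACF14,Sne20}, settled the existence problem for all spherical homogeneous spaces in characteristic zero. Both proofs have two parts. One first finds a conjugate of $H$ that is stable under a quasi-split structure on $G$, and one then passes to the inner twists. The second part works for any homogeneous space (\cite[Th.~1.6]{BG22}, \cite[Th.~1.3]{MJT24}). The first part relies on sphericity, which fails for most $\theta$. Among the non-spherical cases, the nilpotent orbits were treated over $\R$ by Bulois, Moser-Jauslin and Terpereau \cite{BMJT}, and the quotients of $G^m$ by the diagonal in \cite{BG22}. The theorems of Steinberg and Kottwitz \cite{Ste65,Kot82} on rational conjugacy classes are also related. They concern inner automorphisms and assume that the class of an element is Galois-stable, whereas here only the class of its centralizer is.

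Our arguments apply over any field $k$ of characteristic zero, with absolute Galois group $\Gamma$, so we speak of \emph{$k$-structures} (see \S~\ref{sub:structures}). In \S~\ref{sub:gss} we attach to $\theta$ a diagonalizable group $A$ and a subgroup $W_\theta$ of the Weyl group of $G$. The main result reads as follows (Prop.~\ref{prop:key}, Th.~\ref{th:existence} and Prop.~\ref{prop:number}).

\begin{theorem}\label{th:main}
Let $(G,\sigma)$ be a connected reductive group with a $k$-group structure, let $\theta$ be any automorphism of $\fg$, and let $H\subseteq G$ be a subgroup with Lie algebra $\fg^\theta$. Put $K=H^0$ and $F=H/K$. If $G/H$ has a $(G,\sigma)$-equivariant $k$-structure, then the conjugacy class of $K$ is $\Gamma$-stable. Conversely, if this class is $\Gamma$-stable, then \textbf{$K$ is stable under a quasi-split inner twist $\sigma_{qs}$ of $\sigma$}, which can be chosen so that the following holds for the $\Gamma$-action defined by $\sigma_{qs}$.
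\begin{enumerate}
\item The space $G/H$ has a $(G,\sigma)$-equivariant $k$-structure if and only if there is a locally constant map $a\colon\Gamma\to N_G(K)/K$ such that
\[ a_\gamma\ga F\,a_\gamma^{-1}=F \quad\text{and}\quad a_\gamma\ga a_\delta\,a_{\gamma\delta}^{-1}\in z_{\gamma,\delta}F\qquad(\gamma,\delta\in\Gamma),\]
where $z$ is the Tits cocycle of $\sigma$, defined by \eqref{eq:z}.
\item If $\theta$ is semisimple, then $N_G(K)/K\simeq A\rtimes W_\theta$ as $\Gamma$-groups. If moreover $F\subseteq A$ (e.g.\ if $H$ is connected), then a structure exists if and only if, for some cocycle $w\colon\Gamma\to W_\theta$,
\begin{itemize}
\item the $\Gamma$-action on $A$ twisted by $w$ stabilizes $F$; and
\item the class $\Delta_{F,w}(\sigma)$ of $z$ in the abelian group $H^2(\Gamma,{}_w(A/F))$ is zero.
\end{itemize}
\item If $G$ is simply-connected semisimple and $\theta$ is arbitrary, then $\sigma_{qs}$ stabilizes $G^\theta$, and $G/G^\theta$ has a $(G,\sigma)$-equivariant $k$-structure if and only if $\Delta_{1,w}(\sigma)=0$ for some cocycle $w\colon\Gamma\to W_\theta$.
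\end{enumerate}
Finally, let $k=\R$, and assume that $\theta$ is semisimple or that $H=G^\theta$ is as in {\rm(iii)}. Then the equivalence classes of structures are the orbits of a subquotient of $W_\theta$ on an explicit finite set (see \S~\ref{sec:number}).
\end{theorem}

For simple groups we make (iii) completely explicit. If $G$ is a complex simply-connected simple group, then $G/G^\theta$ has a $(G,\sigma)$-equivariant real structure for \emph{every} $\theta$ and \emph{every} $\sigma$, with exactly five families of exceptions, all of type $A$ or $D$ (Th.~\ref{th:simple}).

\begin{remark}
Let $k=\R$, and let $\theta$ be an involution of a simply-connected semisimple group. Then $K$ determines $\theta$ and $N_G(K)/K$ is finite abelian (see \cite{MJT21}). The stability of the class of $K$ and the two conditions in (i) therefore become the three conditions of \cite[Th.~0.1]{MJT21}.
\end{remark}

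\begin{remark}
Once $\sigma_{qs}$ is found, (i) follows from the general descent formalism of \cite{BG22,MJT24}. The new points are the existence of $\sigma_{qs}$ and the reduction to $A\rtimes W_\theta$. When $\theta$ is not semisimple, we prove this reduction only for $G/G^\theta$ and its analogue for reductive $G$ (Prop.~\ref{prop:reduction}); the other subgroups $H$ are then covered by (i) alone.
\end{remark}

One might hope for a statement as simple as in the symmetric case. This is impossible, for the following reasons.
\begin{itemize}
\item If $H$ is spherical and $\sigma$ is quasi-split, a structure exists as soon as the class of $H$ is $\Gamma$-stable \cite{BG22}. Th.~\ref{th:main} extends this to $H=K$, and to $H=G^\theta$ in (iii). For general $H$ it fails with automorphisms of every order $\geq3$ (Example~\ref{ex:tetracode}).
\item Even for connected $H$, the Tits classes for which a structure exists need not form a subgroup (Example~\ref{ex:spin8}). Hence no single homomorphism can replace the family of invariants $\Delta_{F,w}$.
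\item The number of equivalence classes need not be a power of $2$ (Example~\ref{ex:torus}).
\item The existence of $\sigma_{qs}$ fails for the fixed locus of two commuting automorphisms (Example~\ref{ex:two}).
\end{itemize}

In \S~\ref{sec:background} we fix the notation and study the fixed locus of an automorphism. The existence results are proved in \S~\ref{sec:existence}, and the equivalence classes are counted in \S~\ref{sec:number}.

\bigskip
\noindent\textbf{Convention.}
Throughout, $k$ is a field of characteristic zero and $\Gamma=\Gal(\kb/k)$. Varieties and groups are over $\kb$, subgroups are closed, and Lie algebras are denoted by gothic letters. \textbf{The group $G$ is connected and reductive.} Maps defined on $\Gamma$ are locally constant. Our reference for Galois cohomology is \cite{Ser02}.

\section{General background on equivariant structures and generalized symmetric spaces}\label{sec:background}

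\subsection{Group structures and equivariant structures}\label{sub:structures}

\begin{definition}
A \emph{$k$-group structure} on $G$ is the semilinear action $\sigma=(\sigma_\gamma)_{\gamma\in\Gamma}$ defined by a $k$-form of the algebraic group $G$. It is \emph{quasi-split} if it stabilizes a Borel subgroup. A \emph{$(G,\sigma)$-equivariant $k$-structure} on a $G$-variety $X$ is a semilinear action $\mu$, defined by a $k$-form of $X$, such that $\mu_\gamma(gx)=\sigma_\gamma(g)\mu_\gamma(x)$. Two of them are \emph{equivalent} if they are conjugate under $\Aut^G(X)$. For $k=\R$ one speaks of \emph{real} structures.
\end{definition}

Fix a $k$-group structure $\sigma_0$ and write $\ga g=\sigma_{0,\gamma}(g)$. An \emph{inner twist} of $\sigma_0$ is a $k$-group structure of the form $\sigma_\gamma=\inn_{c_\gamma}\circ\sigma_{0,\gamma}$, where $c\colon\Gamma\to G$ and $\inn_g$ is conjugation by $g$. It defines a $2$-cocycle
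\begin{equation}\label{eq:z}\tag{$*$}
z_{\gamma,\delta}=c_\gamma\ga c_\delta\,c_{\gamma\delta}^{-1}\in Z(G),
\end{equation}
called the \emph{Tits cocycle} of $\sigma$ when $\sigma_0$ is quasi-split. For $k=\R$ it amounts to the single $\Gamma$-fixed element $z=c\ga c$. Every $\sigma$ is an inner twist of a quasi-split structure, and a quasi-split structure stabilizes a pinning \cite[\S~7.2]{Con14}. In particular, two quasi-split inner twists of $\sigma$ are conjugate by an inner automorphism.

We need the following consequence of Steinberg's cross-section \cite{Ste65}.

\begin{proposition}\label{prop:tori}\emph{(\cite{Rag04}; see also \cite[\S~2]{Kot82}, \cite{Gil04})}
Let $G$ be semisimple with a quasi-split structure, let $T\subseteq B$ be a $\Gamma$-stable maximal torus and Borel subgroup, and let $W=N_G(T)/T$. For every cocycle $w\colon\Gamma\to W$ there is $g\in G$ such that, for all $\gamma$, the element $g^{-1}\ga g$ lies in $N_G(T)$ and represents $w_\gamma$.
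\end{proposition}

\begin{notation}
Let $\cA$ be a $\Gamma$-group with an equivariant homomorphism from $Z(G)$ to its center, and let $F\subseteq\cA$ be a subgroup. We denote by $\cS(\cA,F)$ the set of maps $a\colon\Gamma\to\cA$ satisfying
\begin{equation}\label{eq:S}\tag{$**$}
a_\gamma\ga F\,a_\gamma^{-1}=F\quad\text{and}\quad a_\gamma\ga a_\delta\,a_{\gamma\delta}^{-1}\in z_{\gamma,\delta}F,
\end{equation}
where $a$ and $a'$ are identified if there is $b\in N_\cA(F)$ with $a'_\gamma\in Fb\,a_\gamma\ga b^{-1}$ for all $\gamma$.
\end{notation}

\begin{lemma}\label{lem:descent}\emph{(see \cite[Prop.~1.1]{MJT24})}
The equivalence classes of $(G,\sigma)$-equivariant $k$-structures on $G/H$ are in bijection with $\cS(G,H)$. If $H_1\in\{H,H^0\}$ is $\Gamma$-stable, then $\cS(G,H)=\cS(N_G(H_1)/H_1,H/H_1)$.
\end{lemma}

\begin{proof}
The $\gamma$-semilinear $\sigma_\gamma$-equivariant automorphisms of $G/H$ are the maps $\mu_\gamma(gH)=c_\gamma\ga g\,a_\gamma^{-1}H$ with $a_\gamma\ga H a_\gamma^{-1}=H$, and $\mu_\gamma$ determines $Ha_\gamma$. The relation $\mu_\gamma\mu_\delta=\mu_{\gamma\delta}$ is the second condition of \eqref{eq:S}. Descent is effective because $G/H$ is quasi-projective. Conjugating $\mu$ by $gH\mapsto gb^{-1}H$, with $b\in N_G(H)$, replaces $a_\gamma$ by $b\,a_\gamma\ga b^{-1}$. Finally, if $H_1$ is $\Gamma$-stable, then $a_\gamma$ and $b$ normalize $H_1$.
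\end{proof}

\subsection{Generalized symmetric spaces}\label{sub:gss}

Let $\theta$, $H$ and $K$ be as in Th.~\ref{th:main}, and let $\fz$ be the center of $\fg$. On $[\fg,\fg]$ we have the Jordan decomposition $\theta=s\circ\exp(\ad e)$, where $s$ is semisimple and $e$ is a nilpotent element fixed by $s$. Let $L\subseteq G$ be the connected reductive subgroup with Lie algebra $\fz^\theta\oplus[\fg,\fg]^s$; note that $\fz^\theta$ is the Lie algebra of $H\cap Z(G)$. Then
\[K=Z_L(e)^0.\]

Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fl$, equal to zero if $e=0$. Let $\lambda$ be the cocharacter with differential $h$, and let $\fg=\bigoplus\fg_i$ be the grading by the eigenvalues of $\ad h$. Let $P(\lambda)=U(\lambda)\rtimes Z_G(h)$ be the associated parabolic subgroup, with projection
\[\pi\colon P(\lambda)\to Z_G(h),\quad g\mapsto\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}.\]
The $L$-orbits of $e$, of $h$ and of $(e,h,f)$ determine one another, the orbit $Z_L(h)e$ is open in $\fl_2$, and $Z_G(e)\subseteq P(\lambda)$; see \cite[Ch.~3--4]{CM93}.

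Assume for a moment that $G$ is simply-connected semisimple. Fix a pinning, with maximal torus $T$, Borel subgroup $B$ and Weyl group $W$. Let $\tau$ be the pinned automorphism in the outer class of $s$, and put $S=T^\tau$. We use the following facts (\cite[\S\S~7--8]{Ste68}, \cite[\S~1]{DM94}).
\begin{itemize}
\item The group $G^s$ is connected, so that $L=G^s$ and $G^\theta=Z_L(e)$.
\item Up to inner conjugation, $s=\inn_t\circ\tau$ with $t\in S$. Then $S$ is a maximal torus of $L$, the group $B\cap L$ is a Borel subgroup of $L$, and $Z_G(S)=T$.
\item The Weyl group $N_{G^\tau}(S)/S$ of $G^\tau$ is $W^\tau$.
\end{itemize}
Also, the sum $2\rho^\vee$ of the positive coroots is regular and $\tau$-fixed. Hence any $w\in W$ such that $w(2\rho^\vee)$ is a cocharacter of $S$ belongs to $W^\tau$.

We return to a reductive $G$.

\begin{definition}\label{def:AW}
Let $M$ be the subgroup generated by $L$ and by the centralizer in $G$ of a maximal torus of $L$; it does not depend on this torus. Let $N$ be the stabilizer in $N_G(L)$ of the nilpotent orbit $Le$. We put
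\[A=(N\cap M)/L\qquad\text{and}\qquad W_\theta=N/(N\cap M)\subseteq N_G(M)/M.\]
\end{definition}

These groups depend only on the pair $(L,h)$. If $\theta$ is semisimple, then $L=K$ and $N=N_G(K)$.

\begin{lemma}\label{lem:A}
The group $M$ is reductive of maximal rank, $Z_G(L)=Z(M)$, and $A$ is diagonalizable. If $G$ is simply-connected semisimple, then $n\mapsto n^{-1}s(n)$ embeds $N_M(L)/L$ in $Z(M)$.
\end{lemma}

\begin{proof}
The groups $M$ and $N$ are generated by $Z(G)^0$ and the images of their analogues in the simply-connected cover of $[G,G]$. So we may assume that $G$ is simply-connected semisimple and that $s=\inn_t\circ\tau$. The Lie algebra of $M=\langle L,T\rangle$ is generated by $\mathfrak t$ and the root spaces $\fg_\alpha$ onto which $\fl$ projects non-trivially. These are the $\fg_\alpha$ on which $s^r$ is trivial, where $r$ is the size of the $s$-orbit of $\alpha$. This condition is invariant under $\alpha\mapsto-\alpha$, so $M$ is reductive. From $Z_G(L)\subseteq Z_G(S)=T$ we get $Z_G(L)=Z(M)$. If $n\in N_M(L)$, then $n$ and $s(n)$ act in the same way on $L$, so $n^{-1}s(n)\in Z(M)$. This defines a homomorphism with kernel $L$.
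\end{proof}

In particular $N_G(M)/M$, and hence $W_\theta$, identifies with a subgroup of the Weyl group of $G$ preserving the positive roots of $M$.

An automorphism is not determined by its fixed locus in general. The next lemma serves as a substitute. For $L=G$, the first step of its proof is classical; see \cite[\S~35.3]{TY05} and \cite{BMJT}.

\begin{lemma}\label{lem:rigid}
The conjugacy class of $K$ determines that of $(L,e,h)$. Moreover, $N_G(K)\subseteq P(\lambda)$ and $\pi(N_G(K))\subseteq N$.
\end{lemma}

\begin{proof}
The nilpotent elements of the center of $\fk$ form a vector space $\fc$ containing $e$. One of the finitely many nilpotent $L$-orbits contains a dense subset of $\fc$. Its closure contains $e$, and its dimension is at most $\dim Le$ since $\fk$ centralizes $\fc$. So this orbit is $Le$, and $\fc\cap Le$ is open in $\fc$. Every element of $\fc\cap Le$ has centralizer $\fk$ in $\fl$. Therefore $N_L(K)$ acts transitively on this open set, and so does $J=N_L(K)^0$.

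Let $(L',e',h')$ be another triple giving the same group $K$, and let $J'=N_{L'}(K)^0$. The two open orbits in $\fc$ meet, so $jj'e'=e$ for some $j\in J$ and $j'\in J'$. Conjugating the second triple by $jj'$, we may assume $e'=e$. Then $h'-h$ normalizes $\fk$, centralizes $e$, and lies in $[e,\fg]$. Hence it lies in the Lie algebra $\mathfrak u$ of the unipotent group $U=U(\lambda)\cap Z_G(e)\cap N_G(K)$. The orbit $Uh$ is closed in $h+\mathfrak u$, and it is open because $\ad h$ is invertible on $\mathfrak u$. Thus $uh'=h$ for some $u\in U$, and then $uf'=f$. Since $\fl=\sum_i(\ad f)^i\fk$, and likewise for $\fl'$, we get $uL'u^{-1}=L$. This proves the first claim.

Let $n\in N_G(K)$, and apply the above to $(L',e',h')=n\cdot(L,e,h)$. We find $u\in U(\lambda)$ and $j,j_1\in J$ such that $ujnj_1$ fixes $(L,e,h)$. As $\pi(L\cap P(\lambda))\subseteq L$, it only remains to show that $J\subseteq P(\lambda)$. For $i<0$, the map $\ad e$ sends $\mathfrak j_i$ injectively to $\fc_{i+2}$. Now $\fk$ has no component of negative degree. Next, $\fc_0=0$ because $\fk_0$ is the Lie algebra of a reductive group. Finally, $\fc_1=0$ because the form $\kappa(f,[x,y])$ is non-degenerate on $\fk_1$, where $\kappa$ is the Killing form of $[\fl,\fl]$. Hence $\mathfrak j_i=0$ for $i<0$.
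\end{proof}

\section{Existence of equivariant structures on generalized symmetric spaces}\label{sec:existence}

We begin with two lemmas on simple groups, the first for inner automorphisms and the second for outer ones.

\begin{lemma}\label{lem:inner}
Let $G$ be simple with a quasi-split structure, and let $s$ be inner. If the conjugacy class of $(L,h)$ is $\Gamma$-stable, then it contains a $\Gamma$-fixed pair.
\end{lemma}

\begin{proof}
Let $T$ and $W$ be as in Prop.~\ref{prop:tori}, and let $\Phi$ be the root system. We may assume that $T\subseteq L$ and that $h\in\mathfrak t$ is dominant for a basis $\Pi_L$ of the root system $\Phi_L$ of $L$. Let $\cW\subseteq\Aut(\Phi)$ be the stabilizer of $(\Pi_L,h)$, and let $O$ be its image in $\Aut(\Phi)/W$. If $W(L)$ is the Weyl group of $L$, then the stabilizer of $(\Phi_L,W(L)h)$ is $W(L)\rtimes\cW$. By the conjugacy of maximal tori in $Z_L(h)$, the class of $(L,h)$ is $\Gamma$-stable if and only if $\Gamma$ acts on the Dynkin diagram through $O$.

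We claim that $\cW\to O$ splits. Granting this, we get a cocycle $w\colon\Gamma\to W$ such that $w_\gamma\gamma$ fixes $(\Pi_L,h)$ for all $\gamma$. With $g$ as in Prop.~\ref{prop:tori}, the pair $g\cdot(L,h)$ is then $\Gamma$-fixed.

To prove the claim we may assume $O\neq1$. If $-1\notin W$, then $O$ is generated by the class of $-1$. This involution lies in $W(L)\rtimes\cW$, since $-h\in W(L)h$, and its projection to $\cW$ gives the splitting. Only type $D$ remains.

Let $\Phi=\{\pm\epsilon_i\pm\epsilon_j\}$ be of type $D_n$, and let $\zeta\in\Aut(\Phi)/W$ be the class of the signed permutations with an odd number of sign changes. After changing the signs of some $\epsilon_i$, there is a partition of $\{1,\dots,n\}$ such that $\Phi_L$ is a union of systems $\{\epsilon_i-\epsilon_j\}$ supported on some of the parts (of type $A$, singletons included) and $\{\pm\epsilon_i\pm\epsilon_j\}$ supported on the others (of type $D$). We show that $\zeta\in O$ if and only if
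\begin{equation}\label{eq:parity}\tag{$\dagger$}
\text{\parbox{0.8\textwidth}{some part of type $A$ has odd size, or $h$ has a zero coordinate in some part of type $D$.}}
\end{equation}
If \eqref{eq:parity} holds, change all the signs on the odd part, resp.\ the sign of the zero coordinate. This is an involution of class $\zeta$ in $W(L)\rtimes\cW$, so $\zeta$ even lifts to an involution in $\cW$. If \eqref{eq:parity} fails, consider a signed permutation fixing $(\Phi_L,h)$. Its signs are constant on each part of type $A$, and it preserves the non-zero product of the coordinates of $h$ in the parts of type $D$. So it has an even number of sign changes, and $\zeta\notin O$. This proves the claim when $|O|=2$; in type $D_4$ we choose the coordinates so that $O=\langle\zeta\rangle$.

Finally, let $\Phi$ be of type $D_4$ and let $3$ divide $|O|$. Let $\alpha_2$ be the central simple root and $\alpha_0$ the lowest root. The subsystems of type $2A_1$, resp.\ $A_3$, form three $W$-orbits permuted transitively by triality, so they do not occur. Hence, up to $W$, the basis $\Pi_L$ is one of
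\[\emptyset,\ \ \{\alpha_2\},\ \ \{\alpha_0,\alpha_2\},\ \ \{\alpha_1,\alpha_3,\alpha_4\},\ \ \{\alpha_0,\alpha_1,\alpha_3,\alpha_4\},\ \ \{\alpha_1,\alpha_2,\alpha_3,\alpha_4\}.\]
Each is stable under the group $\mathfrak S_3$ of diagram automorphisms, so it suffices to see that $\mathfrak S_3$ fixes $h$. Since $h$ is determined by its values on $\Pi_L$, this is clear in the first three cases. In the other cases, an element of order $3$ of $\cW$ permutes cyclically three roots of $\Pi_L$. We may assume that these are $\alpha_1,\alpha_3,\alpha_4$, because the stabilizer of $\{\alpha_0,\alpha_1,\alpha_3,\alpha_4\}$ in $W$ is transitive on this set. Then $h$ takes the same value on these three roots, and so it is fixed by $\mathfrak S_3$.
\end{proof}

An outer automorphism of order $3$ of $\Spin_8$ is either conjugate to a pinned one, or belongs to a second conjugacy class. In the latter case its fixed locus is $\PGL_3$, mapped to $\SO_8$ by the adjoint representation (\cite[Th.~5.5]{WG68}; see also \cite{CEKT13}). We call $s$ \emph{exceptional} if it belongs to this second class and $M=G$.

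\begin{lemma}\label{lem:outer}
Let $G$ be simple and simply-connected, and let $s=\inn_t\circ\tau$ with $t\in S$ and $\tau$ of order $d\in\{2,3\}$. Assume that $s$ is not exceptional. After conjugating $(L,h)$ by an element of $M$, there are $x\in S$ and a group $Q$ with $S\subseteq Q\subseteq N_{G^\tau}(S)$ such that:
\begin{enumerate}
\item $L=(M^{\inn_x\circ\tau})^0$ and $h\in\mathfrak s$, with $x=1$ if $d=3$; and
\item $Q$ normalizes $M$ and $B\cap M$, it fixes $h$ and $xZ(M)$, and the resulting map $Q/S\to W_\theta$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
View $W_\theta$ in the stabilizer in $W$ of the positive roots of $M$. An element $w\in W_\theta$ has a representative in $N$ normalizing $S$, whose class $w_1\in W$ lies in $W^\tau$. Then $w=vw_1$, where $v$ is the unique element of the Weyl group of $M$ such that $vw_1$ preserves the positive roots of $M$. By uniqueness $v$ is $\tau$-fixed. Thus $W_\theta\subseteq W^\tau$, and we let $Q$ be its preimage in $N_{G^\tau}(S)$.

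The automorphism $s^d=\inn_{t^d}$ is trivial on $L$ and on $T$, hence on $M$. Write $M/Z(M)=\prod_jM_j$, where the $M_j$ are the minimal $\tau$-stable products of simple factors. Let $L_j$, $S_j$ and $h_j$ be the projections of $L$, $S$ and $h$. Let $E_j$ be the set of pairs $(x,y)\in S_j\times\mathfrak s_j$ such that $((M_j^{\inn_x\circ\tau})^0,y)$ is $M_j$-conjugate to $(L_j,h_j)$, and such that $y$ is dominant for $(M_j^{\inn_x\circ\tau})^0$ with respect to $B$. These sets are non-empty.

The group $Q$ commutes with $\tau$, normalizes $B\cap M$, and preserves the $M$-conjugacy class of $(L,h)$. So $W_\theta$ acts on $\prod_jE_j$. A fixed point of this action, with $x=1$ if $d=3$, gives the required conjugate of $(L,h)$. It suffices to find in each $E_j$ such a point fixed by the stabilizer of $j$, and to translate these points along the $W_\theta$-orbits of indices. There are three cases.
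\begin{enumerate}[(a)]
\item $M_j$ has $d$ simple factors, cyclically permuted. As $s^d=1$ on $M_j$, the automorphisms $s$ and $\tau$ of $M_j$ are conjugate under $M_j$. The diagonal subgroup $M_j^\tau$ is self-normalizing, so $E_j$ has exactly one point with $x=1$.
\item $M_j$ is simple and $\tau$ fixes its roots. Then $S_j$ is a maximal torus of $M_j$, so $L_j=M_j$ by the definition of $M$, and $E_j$ is a single point. If $d=3$, then $\tau$ acts on each root space of $M_j$ by a rational cube root of unity, so $x=1$.
\item $M_j$ is simple and $\tau$ acts non-trivially on its Dynkin diagram. The stabilizer of $j$ acts on this diagram by automorphisms commuting with $\tau$, that is, by powers of $\tau$. So it acts trivially on $S_j$ and on $E_j$. If $d=3$, then $M=G=\Spin_8$ and $s^3=1$. As $s$ is not exceptional, it is conjugate to $\tau$, and $E_j$ has a point with $x=1$.\qedhere
\end{enumerate}
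\end{proof}

We can now prove the central result of this section.

\begin{proposition}\label{prop:key}
Let $G$ have a quasi-split structure $\sigma_{qs}$, and assume that the conjugacy class of $K$ is $\Gamma$-stable. After conjugating $(L,e,h)$ by an element of $G$, this triple is $\Gamma$-fixed and $A$ has a $\Gamma$-stable complement in $N/L$. In particular, $K$ and $Z_L(e)$ are then $\Gamma$-stable, and $N/L\simeq A\rtimes W_\theta$ as $\Gamma$-groups.
\end{proposition}

\begin{proof}
By Lem.~\ref{lem:rigid} the class of $(L,h)$ is $\Gamma$-stable. It is enough to treat this pair. Indeed, once it is $\Gamma$-fixed, the open subset $Z_L(h)e$ of the vector space $\fl_2$ contains a $k$-point.

\smallskip
\emph{Step 1: reduction to one block.}
The space $\fz^\theta=\fk\cap\fz$ is $\Gamma$-stable. Passing to the simply-connected cover of $[G,G]$ does not change $W_\theta$, and a complement maps to a complement. So we may assume that $G$ is simply-connected semisimple. Define $\tau$ and $S$ by means of a $\Gamma$-stable pinning.

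The tori $\ga S$ and $S$ are conjugate and have the same centralizer $T$, so $w(\ga S)=S$ for some $w\in W$. As $2\rho^\vee$ is a cocharacter of $\ga S$, we have $w\in W^\tau$, and so $\ga S=S$. Two simple roots agree on $S$ if and only if they are in the same $\tau$-orbit. Thus $\Gamma$ permutes these orbits. Hence it permutes the \emph{blocks} of $G$, by which we mean the minimal $\tau$-stable products of simple factors. The data $L$, $h$, $M$ and $N$ decompose along the blocks. It suffices to solve the problem for one block in each $\Gamma$-orbit, with $\Gamma$ replaced by its stabilizer, and to take the $\Gamma$-translates of the solution.

We may thus assume that $G=G_0^m$ with $G_0$ simple and pinned, and that
\[\tau(g_1,\dots,g_m)=(\tau_0(g_m),g_1,\dots,g_{m-1}),\]
with $\tau_0$ pinned of order $d$. Up to inner conjugation, $s$ is given by the same formula with $\tau_0$ replaced by some $s_0=\inn_{t_0}\circ\tau_0$. Let $D\colon G_0\to G$ be the diagonal embedding, and give the index $0$ to the objects attached to $G_0$. Then
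\[(L,h)=D(L_0,h_0),\quad S=D(S_0),\quad M=M_0^m,\quad N=Z(M)D(N_0).\]
So $W_\theta$ is the same group for $G$ and for $G_0$. Write $g\mapsto\gamma\cdot g$ for the split structure on $G_0$ defined by its pinning. Then $\Gamma$ permutes the indices $i$, and the $\gamma(i)$-th coordinate of $\ga(g_1,\dots,g_m)$ is $\tau_{\gamma,i}(\gamma\cdot g_i)$ for a pinned automorphism $\tau_{\gamma,i}$ of $G_0$. Since $S$ is $\Gamma$-stable, $\tau_{\gamma,1},\dots,\tau_{\gamma,m}$ preserve $S_0$ and agree on it.

\smallskip
\emph{Step 2: the case $d=1$.}
Here $\tau_{\gamma,i}$ does not depend on $i$, so $D(G_0)$ is $\Gamma$-stable and quasi-split. Projecting to one factor shows that the $D(G_0)$-conjugacy class of $(L,h)$ is $\Gamma$-stable. By Lem.~\ref{lem:inner} we may assume that $(L,h)$ is $\Gamma$-fixed. As $M_0=L_0$, the group $(N\cap D(G_0))/L$ is a $\Gamma$-stable complement of $A$.

\smallskip
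\emph{Step 3: the case $d=2$.}
Choose $(L_0,h_0)$, $x$ and $Q_0$ as in Lem.~\ref{lem:outer}. The involution $\tau_0$ acts on $L_0$ as $\inn_x^{-1}$. Hence $\fl_0$ is the sum, over the characters $\beta$ of $S_0$ with $\beta(x)=\pm1$, of the spaces of vectors $v\in\mathfrak m_0$ of weight $\beta$ with $\tau_0(v)=\beta(x)v$. It follows that $L_0$ is stable under the split structure.

Let $\eta$ be the cocharacter of $S_0/Z(L_0)$ whose value on a simple root $\beta$ of $L_0$ is $0$ if $\beta(x)=1$, and $1$ if $\beta(x)=-1$. Then $\eta$ is fixed by $Q_0$, and $\tau_0$ acts on $L_0$ as $\inn_{\eta(-1)}$.

Since $\tau_{\gamma,i}$ preserves $S_0$, it equals $1$ or $\tau_0$; put $\varepsilon_{\gamma,i}=1$ or $-1$ accordingly. These signs and the permutation of the indices define a semilinear action of $\Gamma$ on $\kb^{\,m}$. Its fixed vectors are Zariski dense, by Hilbert's Theorem~90. So there are non-zero scalars $y_i$ with $y_{\gamma(i)}=\varepsilon_{\gamma,i}\gamma(y_i)$. Consider
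\[\iota\colon L_0\to G,\quad g\mapsto\bigl(\inn_{\eta(y_1)}(g),\dots,\inn_{\eta(y_m)}(g)\bigr).\]
This embedding is conjugate to $D$ under $S_0^m\subseteq M$, and it agrees with $D$ on $S_0$. By construction,
\[\ga\iota(g)=\iota(\gamma\cdot g)\qquad\text{and}\qquad D(q)\iota(g)D(q)^{-1}=\iota(qgq^{-1})\quad(q\in Q_0).\]
On $D(G_0^{\tau_0})$ the group $\Gamma$ acts by the split structure, so it fixes $D(h_0)$ and stabilizes $D(Q_0)$. Thus $(\iota(L_0),D(h_0))$ is a $\Gamma$-fixed conjugate of $(L,h)$, and the image of $D(Q_0)$ is a $\Gamma$-stable complement of $A$.

\smallskip
\emph{Step 4: the case $d=3$.}
If $s_0$ is not exceptional, Lem.~\ref{lem:outer} gives $L_0=(M_0^{\tau_0})^0$. All pinned automorphisms of $G_0$ act trivially on $G_0^{\tau_0}$, so we conclude as in Step~3 with $\iota=D$.

Let $s_0$ be exceptional; then $W_\theta=1$. No element of $G_0$ induces an outer automorphism $\varphi$ of $L_0=\PGL_3$. Indeed, by Schur's lemma its image in $\SO(\mathfrak{sl}_3)$ would be $\pm\varphi$, which has determinant $-1$. Moreover $Z_G(L)=Z(G)$. Fix a pinning of $L$. It follows that, for each $\gamma$, exactly one map $\sigma'_\gamma$ of the form $\inn_g\circ\sigma_{qs,\gamma}$ preserves $L$ and this pinning. By uniqueness, $\sigma'$ is a $k$-group structure. It fixes the sum $\nu$ of the positive coroots of $L$. It also fixes $h$ if we choose $h$ dominant, since in $\mathfrak{sl}_3$ the element $h$ is then a rational multiple of the differential of $\nu$. It remains to show that $\sigma'$ is quasi-split, for then it is conjugate to $\sigma_{qs}$ by an inner automorphism.

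The weights of $\nu$ on $\mathfrak{sl}_3$ are $\pm4,\pm2,\pm2,0,0$. So, in each simple factor of $G$ and for a suitable basis, $\nu$ takes the values $2,0,2,2$ on $\alpha_1,\alpha_2,\alpha_3,\alpha_4$. The parabolic subgroup $P(\nu)$ is $\sigma'$-stable, and its Levi subgroup $Z_G(\nu)$ has derived group $\SL_2^m$. Each factor $\SL_2$ descends, over its field of definition $k'$, to the norm one group of a quaternion algebra. In the corresponding simple factor of $\fg$, the $\nu$-weight space of weight $2$ is defined over $k'$ and is the sum of three copies of the standard representation of $\SL_2$. Thus the quaternion algebra has a module of dimension $6$ over $k'$, and so it is split. Hence $Z_G(\nu)$, and therefore $G$, has a $\sigma'$-stable Borel subgroup.
\end{proof}

From now on, whenever the class of $K$ is $\Gamma$-stable, we conjugate $\sigma_{qs}$ rather than $(L,e,h)$, so that the conclusion of Prop.~\ref{prop:key} holds, and we take $\sigma_0=\sigma_{qs}$ in \S~\ref{sub:structures}.

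\begin{proposition}\label{prop:reduction}
Assume that the class of $K$ is $\Gamma$-stable, and let $H=Z_L(e)$. Then $\cS(N_G(H)/H,1)$ is in bijection with $\cS(N/L,1)$.
\end{proposition}

\begin{proof}
Let $C$ be the stabilizer of $(L,e,h)$ in $G$, and put $H_0=C\cap L=Z_H(h)$. Then $C/H_0\simeq N/L$, and $C$ normalizes $H$. This gives a homomorphism $j\colon N/L\to N_G(H)/H$. By Lem.~\ref{lem:rigid}, $\pi$ induces a homomorphism $p\colon N_G(H)/H\to N/L$, and $pj=\mathrm{id}$. Both are $\Gamma$-equivariant and compatible with the maps from $Z(G)$. So it suffices to show that every solution $a$ of \eqref{eq:S} in $N_G(H)/H$ is equivalent to $b=jp(a)$.

Let $\Gamma$ act on $R=\ker p$ by $\gamma*r=b_\gamma\ga r\,b_\gamma^{-1}$. Then $\gamma\mapsto a_\gamma b_\gamma^{-1}$ is a cocycle with values in $R$, and it is enough to prove that $H^1(\Gamma,R)$ is trivial. As $\lambda$ normalizes $H$, the map $\pi$ induces an equivariant surjection
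\[R\to R_0=(N_G(H)\cap Z_L(h))/H_0\]
with unipotent kernel. Unipotent groups have trivial $H^1$, so we may replace $R$ by $R_0$.

The groups $R_0$ and $C/H_0$ act linearly on the space $V$ of $H$-fixed vectors in $\fl_2$. The stabilizer of $e$ in $R_0$ is trivial. If $l\in Z_L(h)$ and $le\in V$, then $H\subseteq lHl^{-1}$, so $l$ normalizes $H$. Thus $R_0e=V\cap Z_L(h)e$ is open in $V$. Now let $r$ be a cocycle with values in $R_0$. Since $Z(G)$ acts trivially on $V$, the formula $v\mapsto r_\gamma b_\gamma\ga v$ defines a semilinear action of $\Gamma$ on $V$. By Hilbert's Theorem~90 it fixes a vector $xe$ with $x\in R_0$. This means that $r_\gamma(\gamma*x)=x$, so the class of $r$ is trivial.
\end{proof}

\begin{definition}
For a cocycle $w\colon\Gamma\to W_\theta$, the \emph{twisted action} on $A$ is $x\mapsto w_\gamma\ga x\,w_\gamma^{-1}$. If it stabilizes a subgroup $F\subseteq A$, we write ${}_w(A/F)$ for the resulting $\Gamma$-module and
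\[\Delta_{F,w}(\sigma)\in H^2(\Gamma,{}_w(A/F))\]
for the image of the class of $z$ under $Z(G)\to A/F$.
\end{definition}

\begin{theorem}\label{th:existence}
If the class of $K$ is not $\Gamma$-stable, then $G/H$ has no $(G,\sigma)$-equivariant $k$-structure. If it is $\Gamma$-stable, then the set of equivalence classes of such structures is in bijection with:
\begin{enumerate}
\item $\cS(N_G(K)/K,H/K)$ in all cases;
\item $\cS(A\rtimes W_\theta,H/K)$ if $\theta$ is semisimple; and
\item $\cS(A\rtimes W_\theta,1)$ if $H=Z_L(e)$, e.g.\ if $G$ is simply-connected semisimple and $H=G^\theta$.
\end{enumerate}
Moreover, for $F\subseteq A$, the set $\cS(A\rtimes W_\theta,F)$ is non-empty if and only if there is a cocycle $w\colon\Gamma\to W_\theta$ such that the twisted action stabilizes $F$ and $\Delta_{F,w}(\sigma)=0$.
\end{theorem}

\begin{proof}
The first claim follows from Lem.~\ref{lem:descent}. The same lemma gives (i) and (ii) by Prop.~\ref{prop:key}, and (iii) by Prop.~\ref{prop:key} and Prop.~\ref{prop:reduction}. For the last claim, write $a_\gamma=x_\gamma w_\gamma$ with $x_\gamma\in A$ and $w_\gamma\in W_\theta$. Since $A$ is abelian and contains $F$ and the image of $Z(G)$, the conditions \eqref{eq:S} say that $w$ is a cocycle, that the twisted action stabilizes $F$, and that $z$ is the coboundary of $x$ in ${}_w(A/F)$.
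\end{proof}

\begin{remark}
The theorem extends to parabolic inductions, and so to the horosymmetric spaces mentioned in \cite{MJT21}. Let $P$ be a parabolic subgroup with unipotent radical $U$. Let $U\subseteq H\subseteq P$ be such that the Lie algebra of $H/U$ is the fixed locus of a semisimple automorphism of that of $P/U$. Then $U$ is the unipotent radical of $H$, and $P=N_G(U)$. If the class of $H^0$ is $\Gamma$-stable, we may therefore assume that $\sigma_{qs}$ stabilizes $P$, and every element conjugating $\ga H^0$ to $H^0$ lies in $P$. So Prop.~\ref{prop:key} applies to $P/U$, and Th.~\ref{th:existence}(ii) holds for $G/H$, with $A$ and $W_\theta$ computed in $P/U$.
\end{remark}

We now take $k=\R$ and $G$ simple. Let $G=\SL(V)$ with $s$ outer, resp.\ $G=\Spin(V)$ with $\dim V\geq8$ even and $s$ induced by an element of $\mathrm O(V)$. In the first case, $s$ is defined by a non-degenerate bilinear form, with matrix $\beta$ say. The eigenspaces of ${}^t\beta^{-1}\beta$, resp.\ of the element of $\mathrm O(V)$, give a decomposition
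\[V=V_+\oplus V_-\oplus\bigoplus\nolimits_i(V_i\oplus V_i^*),\]
where $V_\pm$ is the eigenspace for $\pm1$. The image of $L$ in $\GL(V)$ is
\[\SO(V_+)\times\Sp(V_-)\times\prod\nolimits_i\GL(V_i),\quad\text{resp.}\quad\SO(V_+)\times\SO(V_-)\times\prod\nolimits_i\GL(V_i).\]
For $\Spin_8$, the space $V$ may be any of the three $8$-dimensional irreducible representations.

\begin{theorem}\label{th:simple}
Let $G$ be a complex simply-connected simple group, $\theta$ an automorphism of $G$, and $\sigma$ a real group structure with real locus $G^\sigma$. Then $G/G^\theta$ has no $(G,\sigma)$-equivariant real structure if and only if one of the following holds:
\begin{enumerate}[\rm(a)]
\item $G^\sigma=\SU(p,q)$ with $p,q$ odd, $\theta$ is outer, all $\dim V_i$ are even, $4$ divides $\dim V_-$, and all Jordan blocks of $e$ on $V_+$ have even size;
\item $G^\sigma=\Spin(p,q)$ with $p,q$ odd and $p+q\geq8$, $\theta$ is inner, all $\dim V_i$ are even, and all Jordan blocks of $e$ on $V_+\oplus V_-$ have even size;
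\item $G^\sigma=\Spin^*(2n)$ with $n\geq4$ and $V$ quaternionic, $s$ is induced by an element of $\mathrm O(V)\smallsetminus\SO(V)$, and $e$ has different Jordan types on $V_+$ and $V_-$;
\item $G=\Spin_8$, and $\theta$ and $\sigma$ act on the Dynkin diagram by two distinct transpositions;
\item $G^\sigma\simeq\Spin(6,2)$, $\theta$ acts on the Dynkin diagram with order $3$, and $N_G(L)/L$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
By Th.~\ref{th:existence}, a structure exists if and only if the class of $(L,h)$ is $\Gamma$-stable and $a\ga a=z$ has a solution in $N/L$.

Let $\theta$ be inner. Then $z\in L$, so only the stability matters. By the proof of Lem.~\ref{lem:inner}, it fails exactly when $G$ is of type $D_n$, $\sigma$ acts on the diagram by $\zeta$, and \eqref{eq:parity} fails. This forces $n$ to be even, and it is case (b).

Let $\theta$ be outer. The class of $(L,h)$ is $\Gamma$-stable if and only if $S$ is. Indeed, the condition is necessary by Step~1 of Prop.~\ref{prop:key}, and it is all that Steps~3 and~4 use when $s$ is not exceptional. For exceptional $s$, the groups $L$ form a single conjugacy class, and the nilpotent orbits of $\mathfrak{sl}_3$ have distinct dimensions. So the stability fails exactly in case (d), which we now exclude.

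The element $z$ can be chosen in $L$ in the following cases:
\begin{itemize}
\item $H^2(\Gamma,Z(G))=0$; this covers $E_6$, and $\Spin_8$ when $\sigma$ acts non-trivially on the diagram;
\item $G=\SL(V)$ and $\sigma$ is an inner twist of the split structure, since then $z=\pm1$;
\item $G^\sigma=\Spin(p,q)$ is defined by a real quadratic form on $V$, and $s$ comes from $\mathrm O(V)$. Then $\sigma$ is obtained from $\sigma_{qs}$ by a cocycle in $\SO(V)$, so we can take $z$ in the kernel of $G\to\SO(V)$, which is fixed by $s$.
\end{itemize}

In the three remaining cases, treated below, $\sigma$ is an inner twist of a compact structure $\sigma_u$. We choose $\sigma_u$ preserving $L$. It also preserves $Le$, as it maps $h$ to an $L$-conjugate of $-h$. Up to inner conjugation, $\sigma=\inn_c\circ\sigma_u$ with $\sigma_u(c)=c$. The solvability of $a\ga a=z$ means that some $\inn_g\circ\sigma$ with $g\sigma(g)\in L$ preserves $(L,Le)$. This does not involve $\sigma_{qs}$, so it is equivalent to the solvability of $a\sigma_u(a)=c^2$ in $N/L$. By the polar decomposition, the compact part of a solution is a square root of $c^2$. Conversely, a square root has finite order, so it has a $\sigma_u$-fixed conjugate. Therefore \emph{a structure exists if and only if $c^2$ is a square in $N/L$.}

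\smallskip
\emph{The case $G^\sigma=\SU(p,q)$.}
If $p$ or $q$ is even, we can take $c^2=1$. Otherwise $c^2=\xi^2$, where $\xi$ is a scalar of determinant $-1$. Let $\widehat N$ be the stabilizer of $(L,Le)$ in $\GL(V)$. We are looking for $y\in\widehat N$ with $y^2\in L$ and $\det y=-1$. If (a) fails, we take $y=-1$ on an odd-dimensional $V_i$, or $y=\sqrt{-1}$ on $V_-$, or $y=-1$ on a non-degenerate Jordan block of odd size in $V_+$, and $y=1$ on the natural complement.

If (a) holds, then $4$ divides $\dim V_+$. Any $y\in\widehat N$ acts on $V_\pm$ by a similitude, of ratio $\nu_\pm$, and permutes the hyperbolic spaces $V_i\oplus V_i^*$ by similitudes, of ratios $\nu_i$. The similitude of $V_+$ is proper, since it preserves a very even nilpotent orbit \cite[Th.~5.1.4]{CM93}. Exchanging two hyperbolic spaces, or $V_i$ with $V_i^*$, has determinant $1$. Hence
\[\chi(y)=\nu_+^{\dim V_+/4}\,\nu_-^{\dim V_-/4}\prod\nolimits_i\nu_i^{\dim V_i/2}\]
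is a character of $\widehat N/L$ with $\chi^2=\det$. So $y^2\in L$ implies $\det y=\chi(y^2)=1$.

\smallskip
\emph{The case $G^\sigma=\Spin^*(2n)$, with $s$ coming from $\mathrm O(V)\smallsetminus\SO(V)$.}
Here $\dim V_\pm$ is odd. We may work in $\SO(V)$, where $c^2=-1$. If the two Jordan types agree, choose an isometry $\varphi\colon V_+\to V_-$ commuting with $e$. The element $y$ equal to $\varphi$ on $V_+$, to $-\varphi^{-1}$ on $V_-$, and to $1$ elsewhere lies in $N$ and satisfies $y^2\in-L$. If the types differ, every $y\in N$ preserves $V_+$, because $V_+$ and $V_-$ are the only self-dual irreducible $L$-submodules of $V$ and cannot be exchanged. Then $y^2$ has determinant $1$ on $V_+$, so $y^2\notin-L$.

\smallskip
\emph{The case $G=\Spin_8$, with $\tau$ of order $3$.}
Here $c^2\neq1$ if and only if $G^\sigma\simeq\Spin(6,2)$. Take $s=\inn_t\circ\tau$. If all the roots of $M$ are $\tau$-fixed, then $A=M/L\simeq T/S$ is a non-trivial torus, so $c^2$ is a square. Otherwise $M$ has a $\tau$-orbit of roots that is $W^\tau$-conjugate to $\{\alpha_1,\alpha_3,\alpha_4\}$, whence $Z(M)\subseteq Z(G)\times S$. As $s^3=1$ on $M$, the image of the embedding of Lem.~\ref{lem:A} is killed by $x\mapsto xs(x)s^2(x)$. So it lies in the product of $Z(G)$ and the $3$-torsion of $S$. Hence $N_G(L)/L$ is finite and, since $Z(G)\cap L=1$, the Sylow $2$-subgroup of $A$ is $Z(G)\simeq(\Z/2\Z)^2$. It is then a direct factor of $A\rtimes W_\theta$, so none of its non-trivial elements is a square.
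\end{proof}

We finish with the counterexamples announced in the introduction, all over $\R$.

\begin{example}\label{ex:tetracode}
Let $G=\SL_3^4$, with the quasi-split structure $\sigma(g_1,g_2,g_3,g_4)=(\overline{g_2},\overline{g_1},\overline{g_4},\overline{g_3})$. Let $\xi$ be a root of unity of order $m\geq3$, and let $\theta$ be conjugation by $\diag(1,\xi,\xi^{-1})$ on each factor. Then $\theta$ has order $m$, the group $K$ is the diagonal torus, and $N_G(K)/K=(\F_3\rtimes\{\pm1\})^4$. Let $H$ be the preimage of the tetracode
\[F=\{(u,v,u+v,u-v)\}\subseteq\F_3^4,\qquad\text{so that}\quad\ga F=\{(v,u,u-v,u+v)\}.\]
An element $a$ conjugates $\ga F$ to $F$ if and only if its image in $\{\pm1\}^4$ is $\pm(1,-1,-1,1)$. In particular $\sigma(H)$ is conjugate to $H$. But for such an $a$, the image of $a\ga a$ is $(-1,-1,-1,-1)$, so $a\ga a\notin F$. Hence $G/H$ has no $(G,\sigma)$-equivariant real structure.
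\end{example}

\begin{example}\label{ex:spin8}
Let $s_0$ be an inner involution of $G_0=\Spin_8$ with fixed locus $L_0=\SL_2^4/\{\pm1\}$. Let $G=G_0^3$ and $\theta(g_1,g_2,g_3)=(s_0(g_3),g_1,g_2)$. Then $Z(L_0)=\F_2^4/\langle(1,1,1,1)\rangle$, the subgroup $Z(G_0)$ consists of the classes of even weight, and $A$ is the quotient of $Z(L_0)^3$ by the diagonal. The group $W_\theta$ is the Klein four-group, permuting the coordinates of $\F_2^4$. The split structure acts trivially on $A\rtimes W_\theta$.

Every $z=(z_1,z_2,z_3)\in Z(G)$ is the Tits class of an inner twist $\sigma$ of the split structure: use $\Spin(4,4)$ and the three triality conjugates of $\Spin(6,2)$. As $w\neq1$ runs over $W_\theta$, the group $(1+w)Z(L_0)$ runs over the three subgroups of order $2$ of $Z(G_0)$. Thus $G/G^\theta$ has a $(G,\sigma)$-equivariant real structure if and only if two of the $z_i$ coincide. This condition does not define a subgroup of $H^2(\Gamma,Z(G))=Z(G)$.
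\end{example}

\begin{example}\label{ex:two}
This example imitates the curves of \cite{Shi72}, which cannot be defined over their field of moduli. Let $j$ be an antilinear map on $E=\C x\oplus\C y$ with $j^2=-1$; it acts on the sphere $\mathbb P(E)$ as the antipodal map. Let $\Xi\subseteq\mathbb P(E)$ be the set of endpoints of three diameters that make three distinct acute angles. The stabilizer of $\Xi$ in $\PGL(E)$ is trivial. Indeed, together with $j$ it generates a finite group of isometries of hyperbolic $3$-space. This group must fix the unique fixed point of $j$, so the stabilizer consists of rotations, and only the trivial rotation preserves $\Xi$.

Let $\phi$ be the product of six linear forms representing the points of $\Xi$. Put $R=\C[x,y]/((\phi)+(x,y)^7)$ and $G=\GL(R)$, with a split structure $\sigma$. The connected group $K=R^\times$ is the common fixed locus of the commuting automorphisms $\inn_{1+x}$ and $\inn_{1+y}$. Since $j$ induces an antilinear automorphism of the ring $R$, the group $\sigma(K)$ is conjugate to $K$. A $(G,\sigma)$-equivariant real structure on $G/K$ would give an antilinear bijection of $R$ that normalizes $K$ and whose square is in $K$. By conjugation it would induce an antilinear involution of the ring $R$. This in turn would induce an antilinear involution of $E$ preserving $\Xi$, and so lying in $\C^*j$. But $\C^*j$ contains no involution.
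\end{example}

\section{Number of equivalence classes}\label{sec:number}

In this section the class of $K$ is $\Gamma$-stable. \textbf{We assume either that $\theta$ is semisimple, and put $F=H/K$, or that $H=Z_L(e)$, and put $F=1$.} By Th.~\ref{th:existence} we have to describe $\cS(\cA,F)$, where $\cA=A\rtimes W_\theta$.

\begin{notation}
Let $k=\R$ and $\Gamma=\{1,\gamma\}$. We put
\[\Sigma=\{a\in\cA\mid a\ga F\,a^{-1}=F\text{ and }a\ga a\in zF\}.\]
Let $\Omega$ be the image of $\Sigma$ in the finite set $AF\backslash\cA$. Let $A_F$ be the image of $A\cap N_\cA(F)$ in $N_\cA(F)/F$. It is a diagonalizable normal subgroup, and the quotient $W_F$ is a subquotient of $W_\theta$. If $a\in\Sigma$ lies over $\omega\in\Omega$, then $x\mapsto a\ga x\,a^{-1}$ is a $\Gamma$-action on $A_F$ that depends only on $\omega$. We denote this $\Gamma$-module by $A_\omega$, and its character group by $X_\omega$.
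\end{notation}

When $F\subseteq A$, the set $\Omega$ consists of the cocycles $w$ in the last claim of Th.~\ref{th:existence}, we have $A_w={}_w(A/F)$, and $W_F$ is the stabilizer of $F$ in $W_\theta$.

\begin{proposition}\label{prop:number}
The equivalence classes of $(G,\sigma)$-equivariant real structures on $G/H$ correspond to the orbits of $W_F$, acting by $a\mapsto ba\ga b^{-1}$, on a finite set $\bigsqcup_{\omega\in\Omega}\Sigma_\omega$. Each $\Sigma_\omega$ is a principal homogeneous space under $H^1(\Gamma,A_\omega)\simeq(\Z/2\Z)^{n_\omega}$, where
\[2^{n_\omega}=\bigl[\ker(1+\gamma\colon X_\omega\to X_\omega):(1-\gamma)X_\omega\bigr].\]
\end{proposition}

\begin{proof}
By definition, $\cS(\cA,F)$ is the set of orbits of $N_\cA(F)/F$ on $F\backslash\Sigma$. Fix $a\in\Sigma$ over $\omega$. The cosets lying over $\omega$ are the $Fxa$ with $x\in A$. The first condition defining $\Sigma$ holds for $xa$ if and only if $x$ normalizes $F$. The second one then says that the image of $x$ in $A_\omega$ is a cocycle. The subgroup $A_F$ acts on these cocycles by multiplication by coboundaries. So the set $\Sigma_\omega$ of $A_F$-orbits over $\omega$ is a principal homogeneous space under $H^1(\Gamma,A_\omega)$, and it remains to take the orbits of $W_F$. Finally, $H^1(\Gamma,A_\omega)$ is killed by $2$, and it is dual to the finite group $H^1(\Gamma,X_\omega)$ by \cite[Ch.~I, Th.~2.13]{Mil06}.
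\end{proof}

For inner automorphisms the answer is simpler, and it holds over any $k$.

\begin{corollary}
Let $G$ be simply-connected semisimple, let $\theta$ be inner, and assume that the class of $K$ is $\Gamma$-stable. Then the equivalence classes of $(G,\sigma)$-equivariant $k$-structures on $G/G^\theta$ are in bijection with $H^1(\Gamma,W_\theta)$.
\end{corollary}

\begin{proof}
Here $M=L$, so $A=1$ and $\cS(A\rtimes W_\theta,1)=H^1(\Gamma,W_\theta)$.
\end{proof}

If $\theta$ is unipotent, then $L=G$ and $W_\theta=1$. A $\Gamma$-stable nilpotent orbit thus has a unique equivariant $k$-structure up to equivalence; for $k=\R$ this is due to \cite{BMJT}.

\begin{example}\label{ex:torus}
Let $G=\SL_n$, let $\sigma(g)=\overline g$, and let $\theta$ be conjugation by a diagonal matrix with distinct entries. Then $G^\theta$ is the diagonal torus, and $\Gamma$ acts trivially on $W_\theta=\mathfrak S_n$. The equivalence classes correspond to the conjugacy classes of elements of order at most $2$ in $\mathfrak S_n$. So $G/G^\theta$ has exactly $\lfloor n/2\rfloor+1$ inequivalent $(G,\sigma)$-equivariant real structures.
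\end{example}

\begin{thebibliography}{CEKT13}

\bibitem[ACF14]{ACF14} D.~Akhiezer and S.~Cupit-Foutou, On the canonical real structure on wonderful varieties, \emph{J. Reine Angew. Math.} 693 (2014).

\bibitem[BG22]{BG22} M.~Borovoi and G.~Gagliardi, Existence of equivariant models of spherical varieties and other $G$-varieties, \emph{Int. Math. Res. Not.} (2022); arXiv:1810.08960.

\bibitem[BMJT]{BMJT} M.~Bulois, L.~Moser-Jauslin and R.~Terpereau, Real structures on nilpotent orbit closures, arXiv:2106.04444.

\bibitem[CEKT13]{CEKT13} V.~Chernousov, A.~Elduque, M.-A.~Knus and J.-P.~Tignol, Algebraic groups of type $D_4$, triality, and composition algebras, \emph{Doc. Math.} 18 (2013).

\bibitem[CM93]{CM93} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Con14]{Con14} B.~Conrad, Reductive group schemes, in \emph{Autour des sch\'emas en groupes I}, Panor. Synth\`eses 42/43, 2014.

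\bibitem[DM94]{DM94} F.~Digne and J.~Michel, Groupes r\'eductifs non connexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994).

\bibitem[Gil04]{Gil04} P.~Gille, Type des tores maximaux des groupes semi-simples, \emph{J. Ramanujan Math. Soc.} 19 (2004).

\bibitem[Kot82]{Kot82} R.~Kottwitz, Rational conjugacy classes in reductive groups, \emph{Duke Math. J.} 49 (1982).

\bibitem[Kow80]{Kow80} O.~Kowalski, \emph{Generalized symmetric spaces}, Lecture Notes in Math. 805, Springer, 1980.

\bibitem[Mil06]{Mil06} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[MJT21]{MJT21} L.~Moser-Jauslin and R.~Terpereau, Real structures on symmetric spaces, \emph{Proc. Amer. Math. Soc.} 149 (2021); arXiv:1904.10723.

\bibitem[MJT24]{MJT24} L.~Moser-Jauslin and R.~Terpereau, Forms of almost homogeneous varieties over perfect fields, \emph{Ann. H. Lebesgue} 7 (2024), 357--407.

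\bibitem[Rag04]{Rag04} M.~S.~Raghunathan, Tori in quasi-split groups, \emph{J. Ramanujan Math. Soc.} 19 (2004).

\bibitem[Ser02]{Ser02} J.-P.~Serre, \emph{Galois cohomology}, Springer, 2002.

\bibitem[Shi72]{Shi72} G.~Shimura, On the field of rationality for an abelian variety, \emph{Nagoya Math. J.} 45 (1972).

\bibitem[Sne20]{Sne20} S.~Snegirov, Spherical varieties over large fields, \emph{J. Lie Theory} 30 (2020), 653--672.

\bibitem[Ste65]{Ste65} R.~Steinberg, Regular elements of semisimple algebraic groups, \emph{Publ. Math. IH\'ES} 25 (1965).

\bibitem[Ste68]{Ste68} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem[TY05]{TY05} P.~Tauvel and R.~W.~T.~Yu, \emph{Lie algebras and algebraic groups}, Springer, 2005.

\bibitem[WG68]{WG68} J.~A.~Wolf and A.~Gray, Homogeneous spaces defined by Lie group automorphisms I, \emph{J. Differential Geom.} 2 (1968).

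\end{thebibliography}

\end{document}
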